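\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Symplectic products $S^1\times M$ where $M$ does not fiber over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd dimension greater than three we construct closed manifolds $M$ such that $S^1\times M$ is symplectic, although no finite cover of $M$ is homotopy equivalent to a closed manifold that fibers over the circle. These products admit no symplectic circle action for any symplectic form. Thus the conjectures of Taubes and Baldridge, which are theorems in dimension four, fail in every higher even dimension.
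\end{abstract}

\maketitle

\section{Introduction}

We answer two questions about symplectic manifolds with circle symmetry. The first is whether a closed manifold $M$ must fiber over the circle if $S^1\times M$ is symplectic. This is easy when the symplectic form is invariant under rotation of the first factor. Contracting it with the rotation field gives a nowhere zero closed 1--form, and Tischler's theorem \cite{Ti} gives a fibration. The problem is to understand forms which are not invariant.

For 3--manifolds the question is due to Taubes \cite{Ta2}, and the converse goes back to Thurston \cite{Th}. In 2011 Friedl and Vidussi \cite{FV1} showed that the answer is yes, using the Seiberg--Witten invariants of finite covers. That method is not available in higher dimensions. Hajduk, Pawa{\l}owski and Tralle \cite{HPT} raised the higher dimensional problem and noted that the only known examples came from symplectic fibrations over the circle (see also \cite{HW}). We prove:

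\begin{theorem}\label{thm:1}
For every $n\geq 3$ there are infinitely many closed spin manifolds $M_n$ of dimension $2n-1$ such that $S^1\times M_n$ admits a symplectic form, while no finite cover of $M_n$ is homotopy equivalent to a closed manifold that fibers over the circle.
\end{theorem}

The examples are explicit. Let $Y$ be a Seifert fibered 3--manifold over the torus with one exceptional fiber of multiplicity two, and let $\Sigma$ be a surface of genus at least two. The 5--dimensional example is a fiber sum of $Y\times\Sigma$ and $S^1\times K3$ along a 3--torus. The exceptional fiber produces mod 2 homology in infinite cyclic covers, and this prevents fibering.

The idea behind the symplectic form is the following. The manifold $S^1\times Y$ is a double cover of a symplectic 4--manifold, branched along a Lagrangian torus. Tilting the branch torus makes it symplectic, but changes the double cover, and the fundamental group records the change. The sum with $K3$ kills the loops which record it. What is left is a finite order obstruction, so a sufficiently divisible tilt does not change the 6--manifold at all.

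The resulting forms are far from invariant. In dimension four with $b_+{>}1$, Baldridge's formula for free circle actions \cite{B1} and Taubes' theorem \cite{Ta1} imply that the canonical class of any symplectic form is pulled back from the orbit space. Here the opposite occurs.

\begin{theorem}\label{thm:2}
The symplectic form in Theorem \ref{thm:1} can be chosen so that its first Chern class is not pulled back from $M_n$, even rationally.
\end{theorem}

The second question is a conjecture of Baldridge \cite{B2}: a closed symplectic 4--manifold with a nontrivial smooth circle action should have a nontrivial symplectic circle action, possibly for another symplectic form. He proved this for actions with fixed points. Friedl and Vidussi \cite{FV2} proved it for free actions, and Bowden \cite{Bow} finished the remaining case.

In higher dimensions there are smooth actions on symplectic manifolds which preserve no symplectic form \cite{HPT}. The closest result we know is due to B\k{a}k \cite{Bak}. He found a symplectic 6--manifold with a smooth circle action such that no form equivalent to the given one, under deformation and diffeomorphism, has a symplectic circle action. He left open whether all symplectic forms could be excluded. Our examples exclude them, and their smooth action is free.

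\begin{theorem}\label{thm:3}
No finite cover of $S^1\times M_n$ admits a nontrivial circle action which preserves a symplectic form.
\end{theorem}

\begin{corollary}
The analogue of Baldridge's conjecture for closed manifolds of dimension $2n$ holds if and only if $n\leq 2$.
\end{corollary}

The tools are standard. Killing loops by a sum with an elliptic surface, after perturbing the form so that the gluing locus becomes symplectic, is Gompf's technique \cite{G1}. Sums of this kind along 4--tori were used by Akhmedov \cite{A}. Recognizing symplectic 6--manifolds through high dimensional classification goes back to Ruan \cite{R}, and our finiteness argument follows Sullivan's principle \cite{S} that rational data determine a diffeomorphism up to finite ambiguity. Symplectic 4--dimensional mapping tori with non-fibered fiber appear in Li and Ni \cite{LN}.

No obstruction to symplectic structures is known in dimensions six and above beyond an almost complex structure and a degree two class with nonzero top power (see \cite{EM}). Theorem \ref{thm:1} removes a natural candidate. It does not determine which products are symplectic. In particular, the groups $\pi_1(M_n)$ still map onto $\BZ$ with finitely presented kernel. We expect that this is not necessary, but our method does not prove it.

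\begin{conjecture}
For every finitely presented group $G$ with $b_1(G){>}0$ and every $n\geq3$, there is a closed $(2n-1)$--manifold $M$ with $\pi_1(M)=G$ such that $S^1\times M$ is symplectic.
\end{conjecture}

\section{Proofs}

We first describe the manifolds. Write $S^1=\BR/\BZ$, and let $(a,b)$ be coordinates on $T^2=\BR^2/\BZ^2$. Let $N$ be the torus bundle obtained from $T^2\times[0,1]$, with last coordinate $s$, by identifying $(a,b,1)$ with $(a-b,b,0)$. Let $C\subset N$ be the circle $\{b=0,\ s=\frac12\}$.

The first homology of $(T^2\times[0,1])\setminus C$ is freely generated by the $a$--circle and the $b$--circles at $s=0$ and $s=1$. Send these to $1,0,1\in\BZ/2$ respectively. This defines a double cover of $T^2\times[0,1]$ branched along $C$. Its ends are $\BR^2/\Gamma_0$ and $\BR^2/\Gamma_1$, where
\[
\Gamma_0=\{(i,j)\in\BZ^2 : i\text{ even}\},\qquad
\Gamma_1=\{(i,j)\in\BZ^2 : i+j\text{ even}\}.
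\]
The map $(a,b)\mapsto(a-b,b)$ takes $\Gamma_1$ to $\Gamma_0$, so the ends glue to give a branched double cover $p:Y\to N$. Translation in $a$ makes $Y$ a Seifert fibered space whose only exceptional fiber, $p^{-1}(C)$, has multiplicity two. Put
\[
T=p^{-1}(T^2\times\{0\}),\qquad Q=p^{-1}(T^2\times[\tfrac14,\tfrac34]),
\]
and let $q:Q\to T^2$ be the projection. Both components of $\partial Q$ are parallel to $T$. We need four properties of $Q$.

\begin{enumerate}
\item[(Q1)] The group $\pi_1(Q)$ is normally generated by the groups of the two boundary tori.
\item[(Q2)] The map $q$ is onto on $\pi_1$ and is an isomorphism on rational homology.
\item[(Q3)] The regular fiber $h=(2,0)$ is nonzero in the mod 2 homology of each boundary torus, and is zero in $H_1(Q;\BF_2)$.
\item[(Q4)] The formula $\beta_t(a,b,s)=(a,b+2t,s)$, $t\in S^1$, defines a circle action on a neighborhood of $\partial Q$.
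\end{enumerate}

Indeed, $Q$ is Seifert fibered over an annulus, so
\[
\pi_1(Q)=\langle h,c_0,c_1,c_2 \mid h\text{ central},\ c_0c_1c_2=1,\ c_2^2=h\rangle .
\]
This gives (Q1), (Q3) and $b_1(Q)=2$. Since $\chi(Q)=0$, it also gives $b_2(Q)=1$. Property (Q2) follows because $\Gamma_0+\Gamma_1=\BZ^2$ and each boundary torus covers $T^2$. Property (Q4) holds because $(0,2)\in\Gamma_0\cap\Gamma_1$.

Let $\Sigma$ be a closed oriented surface of genus at least two. Choose simple closed curves $\delta,\delta'\subset\Sigma$ which meet transversely in one point, and a smooth map $y:\Sigma\to S^1$, dual to $\delta'$, which restricts to a diffeomorphism on $\delta$. The 3--torus $T\times\delta\subset Y\times\Sigma$ has a tubular neighborhood $\delta\times T\times D^2$ disjoint from $Q\times\Sigma$. Let $E$ be an elliptic $K3$ surface with a section, and identify a neighborhood of a regular fiber $F$ with $T\times D^2$. Define
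\[
M=\bigl((Y\times\Sigma)\setminus(\delta\times T\times D^2)\bigr)\ \cup\
\bigl(\delta\times(E\setminus(T\times D^2))\bigr).
\]
Changing the framing of $F$ by a map $T\to SO(2)$ changes the spin structure induced on $T\times D^2$ by the mod 2 class of that map. We choose the framing so that the spin structures match. Then $M$ is a closed spin 5--manifold. Set
\[
M_n=M\times\Sigma^{n-3}.
\]

The complement of $F$ in $E$ is simply connected. Van Kampen's theorem and (Q1) give
\begin{equation}\label{eq:pi1}
\pi:=\pi_1(M)=\bigl(\pi_1(Y)/\langle\!\langle\pi_1(T)\rangle\!\rangle\bigr)\times\pi_1(\Sigma)
=\BZ\times\pi_1(\Sigma),
\end{equation}
and show that $\pi_1(Q)\to\pi$ is trivial. Let $B=S^1\times\Sigma$. The elliptic fibration extends the map $s\times\mathrm{id}_\Sigma$ over the second piece of $M$. This gives a map $c:M\to B$ which is an isomorphism on $\pi_1$ and has $T$ as a regular fiber.

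Finally, put $U=S^1\times(M\setminus\mathrm{int}(Q\times\Sigma))$. For an integer $r$, let
\[
X_r=U\cup(S^1\times Q\times\Sigma),
\]
where for $x\in\partial Q$ the point $(t,x,z)$ of the second piece is glued to $(t,\beta_{rt}x,z)\in U$. Thus $X_0=S^1\times M$, and the coordinate $t$ makes every $X_r$ a bundle over the circle with fiber $M$. The main work is the following theorem.

\begin{theorem}\label{thm:main}
The manifold $X_r$ is symplectic for every $r\geq1$, and it is diffeomorphic to $S^1\times M$ for some $r\geq 1$.
\end{theorem}

Before proving it we deduce Theorems \ref{thm:1} and \ref{thm:3}. Let $K=\BF_2(\tau)$ be the field of rational functions in one variable. An integral class $\psi$ of degree one defines a local system $K_\psi$, on which a loop $g$ acts by $\tau^{\psi(g)}$. If a closed manifold fibers over the circle in the class $\psi$, then its homology with coefficients in $K_\psi$ vanishes, by the Wang sequence.

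Call a finite cover $M'$ of $M_n$ \emph{standard} if it corresponds to a product of finite index subgroups of the factors of $\pi_1(M_n)=\BZ\times\pi_1(\Sigma)^{n-2}$. Every connected finite cover is covered by a standard one. Call $\psi\in H^1(M';\BZ)$ \emph{generic} if it is nonzero on each component of the preimage of $\delta$. The map $y$ has nonzero degree on these components, so the rays through generic classes are dense in $H^1(M';\BR)$.

\begin{lemma}\label{lem:hom}
If $M'$ is standard and $\psi$ is generic, then $H_*(M';K_\psi)\neq0$.
\end{lemma}

\begin{proof}
A surface of nonzero Euler characteristic has nonzero homology with coefficients in any $K_\psi$. By the K\"unneth formula we may therefore assume $n=3$. Then $M'$ is obtained from a product $\widetilde Y\times\widetilde\Sigma$ by fiber sums along the components of the preimage of $T\times\delta$, where $\widetilde Y$ is a cyclic cover dual to $T$. By \eqref{eq:pi1}, $\psi$ also defines a class on $\widetilde Y\times\widetilde\Sigma$.

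The pieces removed, the pieces inserted, and their boundaries all have a circle factor on which $\psi$ is nonzero. They are therefore acyclic, and
\[
H_*(M';K_\psi)\cong H_*(\widetilde Y;K_\psi)\otimes_K H_*(\widetilde\Sigma;K_\psi).
\]
The second factor is nonzero. For the first, cut $\widetilde Y$ along one lift of $T$ to get a manifold $Y_0$ on which $\psi$ vanishes. There is an exact sequence
\[
H_2(\widetilde Y;K_\psi)\longrightarrow H_1(T;K)\xrightarrow{\ i_0-\tau^k i_1\ }H_1(Y_0;K),
\]
where $i_0$ and $i_1$ are the inclusions of the two ends and $k$ is an integer. By (Q3), the nonzero class $h$ is killed by both $i_0$ and $i_1$. Hence $H_2(\widetilde Y;K_\psi)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The product $S^1\times M_n$ is symplectic by Theorem \ref{thm:main}, and varying the genus of $\Sigma$ gives infinitely many fundamental groups. Suppose a finite cover of $M_n$ is homotopy equivalent to a closed manifold which fibers over the circle. We may take the cover to be standard. The classes of nowhere zero closed 1--forms make up an open cone, so some generic class is the class of a fibration. This contradicts Lemma \ref{lem:hom}, since twisted homology is a homotopy invariant.
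\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
A circle action lifts to any finite cover once the circle is replaced by a finite cover of itself. So it is enough to consider a nontrivial smooth action on $X=S^1\times M'$ with $M'$ standard. Let $\xi$ be its generating vector field and $\gamma\in H_1(X;\BQ)$ the class of an orbit.

First, $\psi(\gamma)=0$ for all $\psi\in H^1(M';\BZ)$. It suffices to check this for generic $\psi$. If $\psi(\gamma)\neq0$, then the pullback of $K_\psi$ under the action map $S^1\times X\to X$ is acyclic by the K\"unneth formula. The identity of $X$ factors through the action map, so $H_*(X;K_\psi)=0$. But this group is $H_*(S^1;K)\otimes H_*(M';K_\psi)$, which is nonzero by Lemma \ref{lem:hom}. Thus $\gamma$ is a multiple of $[S^1\times\mathrm{pt}]$.

Second, $\gamma\neq0$. This is a case of the theorem of Browder and Hsiang \cite{BH}, and we include the argument. Use $t$, $y$, and a degree one map $\Sigma\to T^2$ on each extra factor to define a map $X\to T^{2n-4}$. After a homotopy, a regular fiber is a finite cover of the fiber sum of $Y\times\delta'$ and $E$ along $T$. That sum has signature $\pm16$, so the fiber has nonzero signature. If $\gamma=0$, averaging the closed 1--forms which define the map gives a homotopic map that is invariant under the action. Some component $Z$ of a regular fiber of the new map is then an invariant spin 4--manifold with nonzero signature. By Atiyah and Hirzebruch \cite{AH}, the action on $Z$ is trivial. The invariant map trivializes the normal bundle of $Z$ equivariantly, so the action on $X$ is trivial, a contradiction.

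In particular $\xi$ has no zeros. If the action preserves a symplectic form $\omega$, then $\iota_\xi\omega$ is a nowhere zero closed 1--form which vanishes on the orbits. Its class therefore lies in $H^1(M';\BR)$. Perturbing and scaling it, we obtain a fibration of $X$ over the circle in a generic class $\psi$. Again this contradicts $H_*(X;K_\psi)\neq0$.
\end{proof}

The proof of Theorem \ref{thm:main} uses two constructions from \cite{G2} and \cite{G1}.

\begin{theorem}[Gompf]\label{thm:gompf}
\begin{enumerate}
\item A double cover of a closed symplectic 4--manifold, branched along a symplectic surface, has a symplectic form which equals the pullback form outside a small neighborhood of the ramification surface $R$. Its first Chern class is the pullback of the first Chern class of the base minus the dual of $R$.
\item Suppose a closed symplectic manifold is embedded symplectically with codimension two in each of two closed symplectic manifolds. For any orientation reversing isomorphism of the normal bundles, the fiber sum has a symplectic form which agrees with the given forms away from the gluing region.
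\end{enumerate}
\end{theorem}

We also need surgery theory. Let $I=[0,1]$. The smooth structure set $\mathcal S_\partial(I\times M)$ consists of classes of homotopy equivalences $W\to I\times M$ which are diffeomorphisms on the boundary. It is a group under stacking. An element is trivial exactly when it is homotopic, relative to the boundary, to a diffeomorphism. Since $B$ is nonpositively curved, the Whitehead group of $\pi$ vanishes and the assembly map for $\pi$ is an isomorphism \cite{FJ}. Chapters 10 and 13B of \cite{W} then give the following.

\begin{theorem}[Surgery exact sequence]\label{thm:surgery}
There is an exact sequence of groups
\[
[(I^2\times M)/\partial,G/O]\xrightarrow{\ \theta\ }L_7(\BZ\pi)\longrightarrow
\mathcal S_\partial(I\times M)\xrightarrow{\ \eta\ }[(I\times M)/\partial,G/O].
\]
After tensoring with $\BQ$, and up to nonzero scalars:
\begin{enumerate}
\item the last group is $H^4(I\times M,\partial;\BQ)$, and $\eta$ is the difference of first Pontryagin classes;
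\item the map $\theta$ is $c_*:H_3(M;\BQ)\to H_3(B;\BQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the symplectic form. Let $V_r$ be obtained from $S^1\times Y$ by removing $S^1\times Q$ and regluing it by $(t,x)\mapsto(t,\beta_{rt}x)$. Map $V_r$ to $S^1\times N$ by $\mathrm{id}\times p$ outside $S^1\times Q$, and by
\[
(t,x)\longmapsto\bigl(t,\ p(x)+(0,2rt,0)\bigr)
\]
on $S^1\times Q$. The two formulas agree under the gluing. They exhibit $V_r$ as a double cover of $S^1\times N$ branched along the torus
\[
\Delta_r=\{b=2rt,\ s=\tfrac12\}.
\]
The form $da\wedge db+dt\wedge ds$ on $S^1\times N$ is symplectic. It takes the value $2r$ on the pair $(\partial_a,\ \partial_t+2r\partial_b)$ which spans the tangent planes of $\Delta_r$. So for $r\geq1$ the branch torus is symplectic, and Theorem \ref{thm:gompf}(1) gives a symplectic form $\omega_V$ on $V_r$ which is the pullback form outside $S^1\times Q$.

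Let $\omega_\Sigma$ be an area form on $\Sigma$. For small $\epsilon>0$ the form
\[
\omega_V+\omega_\Sigma+\epsilon\,dt\wedge dy
\]
on $V_r\times\Sigma$ is symplectic. On the 4--torus $S^1\times T\times\delta$ it restricts to $da\wedge db+\epsilon\,dt\wedge dy$, which is also symplectic. Give $S^1\times\delta\times E$ the form $\epsilon\,dt\wedge dy+\omega_E$, where $\omega_E$ is a multiple of a K\"ahler form chosen so that $F$ and $T$ have the same signed area. By Moser's theorem we may isotope the identification of $T$ with $F$ so that it preserves the area forms. Choose the sign of $\omega_\Sigma$ so that the identification of normal bundles reverses orientation. The fiber sum of $V_r\times\Sigma$ and $S^1\times\delta\times E$ is $X_r$, so $X_r$ is symplectic by Theorem \ref{thm:gompf}(2).

The torus $T$ lies in a fiber $M\subset X_r$ and has nonzero symplectic area. Hence $[T]\neq0$ in $H_2(M;\BQ)$. This class is dual to the pullback under $c$ of the top class of $B$, so
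\begin{equation}\label{eq:onto}
c_*:H_3(M;\BQ)\longrightarrow H_3(B;\BQ)\quad\text{is onto.}
\end{equation}

Next we compare $X_r$ with the product. Lemma \ref{lem:loop} below gives an integer $r\geq1$ and a map $\Lambda:S^1\times Q\times\Sigma\to M$ such that
\begin{equation}\label{eq:loop}
\Lambda(0,x,z)=(x,z)\ \text{ for all }x,\qquad
\Lambda(t,x,z)=(\beta_{rt}x,z)\ \text{ for }x\in\partial Q.
\end{equation}
Define $f:X_r\to S^1\times M$ to be the identity on $U$ and $(t,x,z)\mapsto(t,\Lambda(t,x,z))$ on the other piece. This is a continuous map of bundles over the circle, and it is the identity on the fiber over $t=0$. It is therefore a homotopy equivalence of degree one.

We claim that $f$ preserves the rational class $p_1$. Choose a connection on $TM$ which near $Q\times\Sigma$ is the sum of connections on $TY$ and $T\Sigma$. Require the connection on $TY$ to be the flat connection of the coordinates $(a,b,s)$ near $\partial Q$. Add the trivial connection in the $t$ direction. The gluing map $(t,a,b,s)\mapsto(t,a,b+2rt,s)$ is affine, so we get connections on the tangent bundles of both $X_r$ and $S^1\times M$, and they agree on $U$. Near $S^1\times Q\times\Sigma$ the trace of the square of the curvature is a sum of 4--forms pulled back from $Y$ and from $\Sigma$, so it vanishes. The two Pontryagin classes are thus represented by one closed form with compact support in the interior of $U$. Their Poincar\'e duals are the images of one class in $H_2(U;\BR)$. Since $f$ is a degree one homotopy equivalence and is the identity on $U$, the claim follows.

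Cut $X_r$ and $S^1\times M$ along $t=0$. Then $f$ defines an element $[f]\in\mathcal S_\partial(I\times M)$. The map
\[
H^4(I\times M,\partial;\BQ)\longrightarrow H^4(S^1\times M;\BQ)
\]
is injective, so the claim and Theorem \ref{thm:surgery}(1) show that $\eta[f]$ has finite order. Some power of $[f]$ therefore comes from $L_7(\BZ\pi)$. By \eqref{eq:onto} and Theorem \ref{thm:surgery}(2), the cokernel of $\theta$ is a torsion group. Hence $[f]^j$ is trivial for some $j\geq1$.

Stacking $j$ copies of the cut manifold and closing up gives $X_{jr}$. So $X_{jr}$ is diffeomorphic to $S^1\times M$. Moreover, after replacing $r$ by $jr$ and $\Lambda(t,\cdot)$ by $\Lambda(jt,\cdot)$, the diffeomorphism is homotopic to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
It is enough to treat $n=3$. Take $r$ and $f$ as at the end of the last proof, and let $g:X_r\to M$ be $f$ followed by projection. Let $V=V_r\times\{z\}\subset X_r$, with $z$ away from $\delta$. This is a symplectic submanifold with trivial normal bundle. The tangent bundle of $S^1\times N$ is a flat symplectic bundle, so its first Chern class is torsion. By Theorem \ref{thm:gompf}(1), $c_1(X_r)|_V$ is rationally dual to $-[R]$, where $R=S^1\times p^{-1}(C)\subset S^1\times Q$.

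In $S^1\times Q$, the class $2[R]$ is represented by $S^1\times h$ with $h\subset\partial Q$. The map $g$ sends this torus to a component of $\partial Q$ by $(t,x)\mapsto\beta_{rt}x$, which has degree $\pm2r$. Hence $g_*[R]=\pm r[T]$ rationally.

Choose $v\in H^2(M;\BQ)$ with $v[T]\neq0$. The classes $v\cup c^*\alpha$, for $\alpha\in H^2(B;\BQ)$, pair perfectly with $H^1(M;\BQ)=H^1(B;\BQ)$, so they span $H^4(M;\BQ)$. The image of $\pi_1(V)$ under $c\circ g$ is the factor $\BZ$ of $\pi$. So $c\circ g|_V$ factors through a circle up to homotopy, and all of these classes vanish on $g_*[V]$. Thus $g_*[V]=0$ in $H_4(M;\BQ)$. If $c_1(X_r)=g^*w$ rationally, then
\[
0=\langle w\cup v,\ g_*[V]\rangle=-\langle v,\ g_*[R]\rangle=\mp r\,v[T],
\]
which is impossible.
\end{proof}

It remains to construct $\Lambda$. This is the step which needs $\pi_1(Q)$ to die in $M$.

\begin{lemma}\label{lem:loop}
For some $r\geq1$ there is a map $\Lambda:S^1\times Q\times\Sigma\to M$ satisfying \eqref{eq:loop}.
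\end{lemma}

\begin{proof}
Let $M\subset M_\BQ$ be the fiberwise rationalization of $M$ over $B$ \cite{BK}, made into an inclusion. It is an isomorphism on $\pi_1$, and $\pi_j(M_\BQ)=\pi_j(M)\otimes\BQ$ for $j\geq2$. The relative groups $\pi_j(M_\BQ,M)$, $j\geq2$, are therefore abelian torsion groups. We first solve the problem in $M_\BQ$ with $r=1$.

Let $i:Q\times\Sigma\to M_\BQ$ be the inclusion, and let $Z_q$ be the mapping cylinder of $q$. We extend $i$ over $Z_q\times\Sigma$. Since $\pi_1(Q)\to\pi$ is trivial, the homomorphism induced by $i$ factors through $\pi_1(\Sigma)$. It therefore extends to $\pi_1(Z_q\times\Sigma)$, and $i$ extends over the relative 2--skeleton. The remaining obstructions lie in
\[
H^{j+1}\bigl(Z_q\times\Sigma,\ Q\times\Sigma;\ \pi_j(M)\otimes\BQ\bigr),\qquad j\geq2 .
\]
The coefficients are local systems of rational vector spaces pulled back from $\Sigma$, and $H_*(Z_q,Q;\BQ)=0$ by (Q2). So these groups vanish. We obtain a map $k:T^2\times\Sigma\to M_\BQ$ such that $i$ is homotopic to $k\circ(q\times\mathrm{id})$.

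Put
\[
A=(\{0\}\times Q\times\Sigma)\cup(S^1\times\partial Q\times\Sigma),
\]
and let $\rho:A\to Q\times\Sigma$ be the map prescribed by \eqref{eq:loop} with $r=1$. The composite $(q\times\mathrm{id})\circ\rho$ extends over $S^1\times Q\times\Sigma$, by
\[
(t,x,z)\longmapsto\bigl(q(x)+(0,2t),\ z\bigr).
\]
Hence $k\circ(q\times\mathrm{id})\circ\rho$ extends, and so does the homotopic map $i\circ\rho$. This gives $\Lambda:S^1\times Q\times\Sigma\to M_\BQ$ satisfying \eqref{eq:loop} with $r=1$. Every loop $t\mapsto\Lambda(t,x,z)$ is freely homotopic to a loop in $\partial Q$, and so is null-homotopic.

Now we push $\Lambda$ into $M$ at the cost of increasing $r$. Triangulate $Q\times\Sigma$. The cells of $S^1\times Q\times\Sigma$ relative to $A$ are the products $(0,1)\times e$, where $e$ is a simplex not contained in the boundary. We induct on $j=\dim e$. The cells with $j=0$ can be deformed into $M$ because $\pi_1(M)\to\pi_1(M_\BQ)$ is onto.

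Suppose $j\geq1$ and $\Lambda(S^1\times e)\subset M$ whenever $\dim e<j$. Each $j$--simplex $e$ then gives an obstruction $o_e\in\pi_{j+1}(M_\BQ,M)$. Replace $\Lambda(t,\cdot)$ by $\Lambda(mt,\cdot)$. This multiplies $r$ by $m$ and preserves the inductive hypothesis. It replaces $o_e$ by
\[
o_e+\lambda\, o_e+\dots+\lambda^{m-1}o_e,
\]
where $\lambda\in\pi$ is the loop traced by a vertex of $e$. Since $\lambda$ is trivial, the new obstruction is $m\,o_e$. There are finitely many simplices and every $o_e$ has finite order, so one $m\geq1$ kills them all. We can then deform the cells with $\dim e=j$ into $M$, relative to $A$ and the lower cells. The induction ends at $j=5$, which proves the lemma.
\end{proof}

\end{document}
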